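\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage[margin=1in]{geometry}
\usepackage[numbers,sort&compress]{natbib}

\newcommand{\dx}[1]{\,\mathrm{d}#1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\indicator}[1]{\mathds{1}\{#1\}}

\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Result}

\title{Sharp conditions for direction bias of the risk ratio\\ in clusters of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent When an outcome is contagious, the risk ratio for a covariate can exceed one although the covariate protects each person who has it. Morozova, Cohen and Crawford gave a sufficient condition for this reversal in clusters of two. For larger clusters with a fixed number of treated members, the known analytic results assume no effect on susceptibility. We study every cluster size and allocation under the susceptible-infective model, with log effects $\beta\neq0$ on susceptibility and $\gamma$ on infectiousness. We prove that the risk ratio has the correct direction at every observation time whenever $\gamma/\beta\le2$, and that the constant $2$ is optimal for every cluster size and allocation. As $\beta\to-\infty$, the boundary of the region in which bias is possible approaches the line $\gamma=2\beta-\log k$, where $k$ is the number of untreated members. We also determine the direction of the risk ratio under long follow-up, apart from two equality cases. In pairs, the known sufficient condition is necessary and a reversal is permanent. In large clusters a reversal can appear and later disappear.
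\end{abstract}

\section{Introduction}

Studies of infection in households and other small groups often compare the proportions of treated and untreated members who become infected. The effect of biological interest is usually a different one: the change in a person's hazard of infection at a fixed level of exposure \citep{halloran1997}. Block randomization, in which a fixed number of members of each cluster is treated \citep{hudgens2008}, does not equalize exposure. An untreated subject has one more treated contact than a treated subject has, and that contact may be less infectious.

Morozova, Cohen and Crawford \citep{morozova2018} showed that this imbalance can put the risk ratio on the wrong side of one. Their main theorem concerns a cluster with one treated and one untreated member, and gives a sufficient condition for reversal after long follow-up. Their simulations in larger clusters of fixed size show bias where the two effects of treatment have the same sign and the effect on infectiousness is the stronger. Eck, Morozova and Crawford \citep{eck2022} treated clusters of any size, with individual heterogeneity, under the null hypothesis of no effect on susceptibility. They proved that under block randomization the risk difference then has the sign opposite to the infectiousness effect. Their coupling uses the fact that, under the null, treatment does not affect the order of infections. Later work identifies effects that control for exposure, and examines the marginal contrast by simulation \citep{cai2021,cai2021cluster}. To our knowledge, the direction of the risk ratio under block randomization has not been characterized away from the null in clusters of more than two.

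In this paper we show that one inequality between the two effects guarantees the correct direction for all cluster sizes, allocations, transmission rates and observation times, and that its constant cannot be improved for any cluster. We then extend the reversal theorem of \citep{morozova2018} to all clusters and prove its converse for pairs. Finally, we show that in large clusters the behavior under long follow-up does not determine the behavior at earlier times.

\section{Setting}

Consider a cluster of $n=m+k$ subjects, all uninfected at time zero. Of these, $m\ge1$ are treated ($x_v=1$) and $k\ge1$ are untreated ($x_v=0$). Let $Y_v(t)$ indicate that subject $v$ is infected by time $t$. Subjects with the same covariate value are exchangeable, so we fix a treated subject $1$ and an untreated subject $2$. The risk ratio at observation time $T>0$ is
\[
RR(T)=\frac{\E[Y_1(T)]}{\E[Y_2(T)]}.
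\]

\subsection{Data-generating process}

We use the model of \citep{morozova2018} with a constant rate of transmission $\omega>0$ within the cluster. A susceptible subject $v$ has hazard
\begin{equation}
\lambda_v(t)=e^{x_v\beta}\Big(\alpha(t)+\omega\sum_{w\neq v}Y_w(t)e^{x_w\gamma}\Big),
\label{eq:haz}
\end{equation}
where $\alpha(t)>0$ is the exogenous force of infection. It is a constant $\alpha$ unless we say otherwise. The hazard ratio is $HR=e^\beta$. Throughout, we write
\[
b=e^\beta,\qquad g=e^\gamma .
\]

\begin{defn}[Direction-unbiasedness \citep{morozova2018}]
The risk ratio is direction-unbiased at $T$ if $\log RR(T)$ and $\beta$ have the same sign. Otherwise there is direction bias.
\end{defn}

The case $\beta=0$ is settled in \citep{eck2022}, so we assume $\beta\ne0$. Exchanging the labels ``treated'' and ``untreated'' preserves the form of \eqref{eq:haz} and acts by
\begin{equation}
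(\beta,\gamma,\alpha,\omega,m,k,RR)\longmapsto(-\beta,-\gamma,b\alpha,bg\omega,k,m,1/RR).
\label{eq:swap}
\end{equation}
Every statement about $\beta<0$ therefore has a counterpart for $\beta>0$.

For $n=2$ and $\beta<0$, the theorem of \citep[Result 4]{morozova2018} states that if
\begin{equation}
g<\min\Big\{b^2,\ b+\frac{\alpha}{\omega}(b-1)\Big\},
\label{eq:mcc}
\end{equation}
then $RR(T)>1$ for all sufficiently large $T$.

\section{Results}

\subsection{Direction-unbiasedness in general clusters}

Our main result does not depend on the size or composition of the cluster. All proofs appear in the Supplement.

\begin{prop}[Direction-unbiasedness]
Suppose $\gamma/\beta\le2$, and let $\alpha(t)$ be constant or, more generally, nondecreasing. Then the risk ratio is direction-unbiased for all $m,k\ge1$, $\omega>0$ and $T>0$. If in addition $\gamma/\beta\ge0$, then $RR(T)$ lies strictly between $HR$ and $1$.
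\label{res:main}
\end{prop}

\noindent For example, a vaccine that halves susceptibility can appear harmful only if it reduces infectiousness by more than $75\%$.

The proof compares the event that subject $1$ is infected and $2$ is not with the opposite event. After conditioning on the epidemic among the other subjects, we trace possible routes of transmission backward in time. This gives two Markov chains on subsets of the cluster. When $1<\gamma/\beta\le2$, neither chain has uniformly larger rates after the natural change of time, and we compare them by a random thinning with a beta-distributed parameter.

Since Result \ref{res:main} holds within each cluster, it can be pooled. Let cluster $\ell$ have its own $m_\ell$, $k_\ell$, $n_\ell$, $\omega_\ell$, $T_\ell$ and nondecreasing $\alpha_\ell(t)$, with common $\beta$ and $\gamma$. Let $p_{1\ell}$ and $p_{0\ell}$ be its risks among the treated and the untreated. The Mantel--Haenszel risk ratio \citep{greenland1985}, with counts replaced by their expectations, is
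\[
RR_{MH}=\frac{\sum_\ell (m_\ell k_\ell/n_\ell)\,p_{1\ell}}{\sum_\ell (m_\ell k_\ell/n_\ell)\,p_{0\ell}},
\]
where the sums are over clusters with $m_\ell k_\ell>0$, of which we assume there is at least one.

\begin{prop}[Heterogeneous clusters]
If $\gamma/\beta\le2$, then $RR_{MH}$ is direction-unbiased, however the covariate is allocated. So is the crude pooled risk ratio, provided that $m_\ell/n_\ell$ is the same in all clusters.
\label{res:pool}
\end{prop}

\subsection{Direction bias under long follow-up}

By Result \ref{res:main} and \eqref{eq:swap}, it remains to study $b<1$ and $g<b^2$. Suppose $i$ treated and $j$ untreated subjects are infected. The force of infection and the rate of the next infection are then
\[
F_{ij}=\alpha+\omega(gi+j),\qquad r_{ij}=\big(b(m-i)+k-j\big)F_{ij}.
\]
Three rates govern long follow-up:
\begin{align*}
\rho_0&=r_{00}=\alpha(bm+k),\\
\rho_1&=r_{m-1,k}=b\big(\alpha+\omega(g(m-1)+k)\big),\\
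\rho_2&=\min\{r_{m0},\,r_{m,k-1}\}=\min\big\{k(\alpha+\omega gm),\ \alpha+\omega(gm+k-1)\big\}.
\end{align*}
When $\rho_0<\min\{\rho_1,\rho_2\}$, put $q_{00}=1$ and define $q_{ij}$ for the other states $(i,j)\ne(m,k)$ by
\begin{equation}
(r_{ij}-\rho_0)\,q_{ij}=b(m-i+1)F_{i-1,j}\,q_{i-1,j}+(k-j+1)F_{i,j-1}\,q_{i,j-1},
\label{eq:q}
\end{equation}
omitting terms with a negative index. We show in the Supplement that $r_{ij}>\rho_0$ here. Set
\[
\Delta=\sum_{(i,j)\neq(m,k)}\Big(\frac im-\frac jk\Big)q_{ij}.
\]

\begin{prop}[Long follow-up]
Suppose $b<1$ and $g<b^2$. For all sufficiently large $T$:
\begin{enumerate}
\item[(i)] if $\rho_2<\rho_1$ and $\rho_2\le\rho_0$, then $RR(T)>1$;
\item[(ii)] if $\rho_1<\rho_2$ and $\rho_1\le\rho_0$, then $RR(T)<1$;
\item[(iii)] if $\rho_0<\min\{\rho_1,\rho_2\}$ and $\Delta\ne0$, then $RR(T)-1$ has the sign of $\Delta$.
\end{enumerate}
\label{res:long}
\end{prop}

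\noindent These alternatives cover all parameter values except the equality cases $\rho_1=\rho_2\le\rho_0$ and $\Delta=0$. The next result locates the region of the $(\beta,\gamma)$ plane in which bias is possible.

\begin{prop}[Sharpness]
Fix $m,k\ge1$ and let $\beta<0$.
\begin{enumerate}
\item[(i)] If $\gamma<2\beta-\log\big(k+(m-1)e^\beta\big)$ and $\alpha/\omega=ke^{\gamma-\beta}$, then $RR(T)>1$ for all sufficiently large $T$.
\item[(ii)] For each $\varepsilon>0$ there is $\beta_0<0$, depending only on $\varepsilon$ and $n$, with the following property. If $\beta<\beta_0$ and $\gamma\ge2\beta-\log k+\varepsilon$, then $RR(T)<1$ for all $\alpha,\omega,T>0$.
\end{enumerate}
\label{res:sharp}
\end{prop}

\noindent Thus for every $\beta<0$, bias is impossible when $\gamma\ge2\beta$, and it occurs for suitable $\alpha/\omega$ when $\gamma<2\beta-\log(n-1)$. Any line $\gamma=c\beta$ with $c>2$ enters the second region, so the constant $2$ in Result \ref{res:main} is optimal for each $m$ and $k$. Parts (i) and (ii) together show that the boundary is asymptotic to $\gamma=2\beta-\log k$ as $\beta\to-\infty$. By \eqref{eq:swap}, it is asymptotic to $\gamma=2\beta+\log m$ as $\beta\to+\infty$.

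\subsection{Permanent and transient bias}

For pairs the description is complete.

\begin{prop}[Clusters of size two]
Let $n=2$ and $\beta<0$. If \eqref{eq:mcc} fails, then $RR(T)<1$ for every $T$. If it holds, there is $t^*>0$ such that $RR(T)<1$ for $T<t^*$ and $RR(T)>1$ for $T>t^*$.
\label{res:two}
\end{prop}

It is natural to conjecture that $RR(T)$ crosses one at most once in every cluster. Result \ref{res:long} would then decide whether bias ever occurs. This conjecture is false.

\begin{prop}[Transient bias]
For every $\beta<0$ there are $m$, $\gamma$, $\alpha$ and $\omega$, with $k=1$, such that $RR(T)<1$ for all sufficiently small and all sufficiently large $T$, but $RR(T)>1$ for some $T$.
\label{res:transient}
\end{prop}

\section{Discussion}

Under model \eqref{eq:haz}, a within-cluster comparison of risks gives the wrong direction only if the log effect on infectiousness has the same sign as the log effect on susceptibility and is more than twice as large. Investigators who can exclude this may rely on the direction of the stratified risk ratio without knowing the transmission rates. This holds even when the covariate is dependent within clusters or associated with cluster size. The guarantee concerns the estimand, and it does not address sampling error.

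Some restriction on the exogenous force is necessary. Take a pair, and let $\alpha(t)$ be positive up to time $1$ and zero afterward. For $T>1$, the probability that only the treated subject is infected is proportional to $e^{-\omega gT}$, and the probability that only the untreated subject is infected is proportional to $e^{-\omega bT}$. Reversal then occurs whenever $\gamma<\beta<0$. Our results also do not cover infectiousness that varies with time since infection, or the individual heterogeneity allowed in \citep{eck2022}.

For $n\ge3$ and moderate $\beta$, we have not determined the exact boundary of the bias region between the bounds in Results \ref{res:main} and \ref{res:sharp}(i). Result \ref{res:transient} shows that, at given transmission rates, a complete answer must account for intermediate observation times.

\section*{Supplement}

By \eqref{eq:swap} we may assume $b<1$. By rescaling time we may also take $\omega=1$, except where $\omega$ is displayed. Write $c_v=b^{x_v}$ for the susceptibility of $v$, $f_v=g^{x_v}$ for its infectiousness, and $t_v$ for its infection time. For a set $J$ of subjects let $W_J=\sum_{v\in J}c_v$. The risk difference, which has the sign of $RR(T)-1$, is
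\[
RD(T)=\Pr(t_1\le T<t_2)-\Pr(t_2\le T<t_1)=\Pr(t_2>T)-\Pr(t_1>T).
\]

\section*{Risk difference in general clusters}

We use the graphical construction of Harris \citep{harris1978}. We condition on the epidemic with the two focal subjects removed, as is done for one subject in \citep{cai2021cluster}. The backward exploration below is a timed version of the susceptibility set of epidemic theory; see, for example, \citep{ball2009}.

Place marks on each subject $v$ at rate $c_v\alpha(t)$, and arrows from $v$ to $w$ at rate $f_vc_w$, all as independent Poisson processes. A subject is infected by its first mark or by the first arrow from an infected subject.

Let $O$ be the set of subjects other than $1$ and $2$. The \emph{baseline} is the epidemic generated by the marks on $O$ and the arrows within $O$. Let $\tau_v$ be its infection times, and put
\[
F(t)=\alpha(t)+\sum_{v\in O}f_v\indicator{\tau_v\le t},\qquad \Lambda(t)=\int_0^tF(s)\dx{s}.
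\]
Call an arrow out of $v\in O$ \emph{early} if it occurs before $\tau_v$, and \emph{late} otherwise. All arrows out of $1$ and $2$ are early. A \emph{hit} on subject $1$ or $2$ is a mark on it or a late arrow into it.

Since $\tau_v$ is a stopping time, we may draw the early and late arrows from two independent families of Poisson processes. The baseline uses no early arrow. Given the baseline, therefore, the early arrows and the hits are independent Poisson processes. The early arrows have their original rates, and the hits on $1$ and $2$ have rates $bF$ and $F$.

A hit infects its recipient if that subject is still susceptible. A subject $v\in O$ that is infected before $\tau_v$ must have been infected by an early arrow. Hence an infection by an early arrow can be traced back along early arrows to $1$ or $2$. In particular, the first of $1$ and $2$ to be infected is infected by a hit. It follows that $t_1\le T<t_2$ exactly when:
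\begin{itemize}
\item subject $1$ is first hit at some time $T-u\in[0,T]$;
\item subject $2$ is not hit by time $T$;
\item no time-ordered path of early arrows leads from $1$ to $2$ during $(T-u,T]$.
\end{itemize}
The same description holds with $1$ and $2$ exchanged.

To compute the probability of the last condition, run time backward from $T$. At backward time $r$, the members of $O$ that can send early arrows form the increasing family
\[
S(r)=\{v\in O:\tau_v>T-r\}.
\]
Let $J_r$ be the set of members of $O$ with an early path to the target during $(T-r,T]$. Suppose the target has susceptibility $q$ and the source has infectiousness $p$. Then each $v\in S(r)\setminus J_r$ joins $J_r$ at rate $f_v(q+W_{J_r})$. A path from the source is completed at rate $p(q+W_{J_r})$, and at that moment we kill the chain. The generator is $\LL^{p,q}_{S(r)}$, where
\begin{equation}
\LL^{p,q}_SV(J)=-(q+W_J)\Big[pV(J)+\sum_{v\in S}f_v\nabla_vV(J)\Big],\qquad \nabla_vV(J)=V(J)-V(J\cup\{v\}).
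\label{eq:gen}
\end{equation}
Note that $\nabla_vV(J)=0$ for $v\in J$. Let $\Phi^{p,q}(u)>0$ be the probability that this chain, started at $\emptyset$, survives to time $u$. It is nonincreasing in $u$. All rates increase with $J$, so by the usual monotone coupling the survival probability can only decrease if we enlarge the initial set, the sets $S(r)$, or the rates.

For $0\le y\le\Lambda(T)$, define $u(y)$ by $\Lambda(T)-\Lambda(T-u(y))=y$. The first hit on $1$ has density $bF(s)e^{-b\Lambda(s)}$, and $2$ avoids all hits with probability $e^{-\Lambda(T)}$. Substituting $s=T-u(y)$, and arguing likewise for the opposite event, gives
\begin{align}
\Pr(t_1\le T<t_2\mid\text{baseline})&=e^{-(1+b)\Lambda(T)}\int_0^{\Lambda(T)}be^{by}\,\Phi^{g,1}(u(y))\dx{y},\label{eq:PA}\\
\Pr(t_2\le T<t_1\mid\text{baseline})&=e^{-(1+b)\Lambda(T)}\int_0^{\Lambda(T)}e^{y}\,\Phi^{1,b}(u(y))\dx{y}.\label{eq:PB}
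\end{align}
If $\alpha(t)$ is nondecreasing then so is $F$. In that case $u(y)$ is convex with $u(0)=0$, and
\begin{equation}
u(\eta y)\le\eta\,u(y)\qquad(0\le\eta\le1).
\label{eq:convex}
\end{equation}

\section*{Proofs}

\subsection*{Comparison of the backward chains}

The first lemma is an inequality form of an intertwining between Markov generators \citep{rogers1981}. Beta kernels are a classical source of exact intertwinings \citep{carmona1998}, and identity \eqref{eq:stein} is the Stein identity of the beta distribution \citep{goldstein2013}.

Given a set $J$, draw $\theta\sim\mathrm{Beta}(b,1-b)$. Given $\theta$, form $I\subseteq J$ by retaining each $v\in J$ independently with probability
\[
\pi_v=1-(1-\theta)^{c_v}.
\]
Define $KV(J)=\E[V(I)]$.

\begin{lem}
Suppose $b\le c_v\le1$ and $f_v\le c_v$ for all $v\in S$. If $V\ge0$ is nonincreasing under inclusion, then
\[
b^{-1}\LL_S^{b^2,1}KV(J)\le K\LL_S^{1,b}V(J)\qquad\text{for all }J\subseteq S.
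\]
\label{lem:kernel}
\end{lem}

\begin{proof}
Fix $J$. By \eqref{eq:gen}, the claim is equivalent to
\begin{equation}
\E[(bW_J-W_I)V(I)]+\frac{1+W_J}{b}\sum_{v\in S\setminus J}f_v\nabla_vKV(J)\ \ge\ \sum_{v\in S}f_v\,\E[(b+W_I)\nabla_vV(I)].
\label{eq:goal}
\end{equation}
Since $0<c_v\le1$, we have
\begin{equation}
c_v\theta\le\pi_v\le\theta,\qquad(1-\theta)\frac{\mathrm{d}\pi_v}{\mathrm{d}\theta}=c_v(1-\pi_v).
\label{eq:pi}
\end{equation}
The derivative of $\theta^b(1-\theta)^{1-b}$ is $(b-\theta)\theta^{b-1}(1-\theta)^{-b}$. Integration by parts therefore gives
\begin{equation}
\E[(\theta-b)h(\theta)]=\E[\theta(1-\theta)h'(\theta)]
\label{eq:stein}
\end{equation}
whenever $h$ is a polynomial in the $\pi_v$. The boundary terms vanish because $h$ is bounded.

\medskip\noindent\textbf{Step 1: the conditional mean of $\theta$.} For $I_0\subseteq J$, let
\[
h(\theta)=\Pr(I=I_0\mid\theta)=(1-\theta)^{W_J-W_{I_0}}\prod_{v\in I_0}\pi_v .
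\]
Since $\pi_v\le\theta$, we have $\theta(1-\pi_v)/\pi_v\ge1-\theta$. Hence
\[
\theta(1-\theta)\frac{h'}{h}=\sum_{v\in I_0}c_v\frac{\theta(1-\pi_v)}{\pi_v}-\theta(W_J-W_{I_0})\ge W_{I_0}-\theta W_J .
\]
Inserting this into \eqref{eq:stein} yields
\begin{equation}
(1+W_J)\,\E[\theta\mid I]\ge b+W_I .
\label{eq:post}
\end{equation}

\noindent\textbf{Step 2: subjects outside $J$.} Let $v\in S\setminus J$. Then
\[
\nabla_vKV(J)=\E[\pi_v\nabla_vV(I)]\ge b\,\E[\theta\nabla_vV(I)],
\]
because $\pi_v\ge c_v\theta\ge b\theta$ and $\nabla_vV\ge0$. By \eqref{eq:post},
\[
\frac{1+W_J}{b}\,f_v\nabla_vKV(J)\ge f_v\,\E[(b+W_I)\nabla_vV(I)].
\]
This accounts for the terms with $v\notin J$ on the right of \eqref{eq:goal}.

\medskip\noindent\textbf{Step 3: subjects in $J$.} Write
\[
bW_J-W_I=W_J(b-\theta)+\sum_{v\in J}c_v\big(\theta-\indicator{v\in I}\big).
\]
For the first part, take $h(\theta)=\E[V(I)\mid\theta]$. By \eqref{eq:pi},
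\[
-(1-\theta)h'(\theta)=\sum_{v\in J}c_v(1-\pi_v)\,\E[\nabla_vV(I\setminus\{v\})\mid\theta]=\sum_{v\in J}c_v\,\E[\nabla_vV(I)\mid\theta].
\]
So \eqref{eq:stein} gives $\E[(b-\theta)V(I)]=\sum_{v\in J}c_v\E[\theta\nabla_vV(I)]$.

For the second part, condition on $\theta$ and $I'=I\setminus\{v\}$. The conditional mean of $(\theta-\indicator{v\in I})V(I)$ is
\[
\theta(1-\pi_v)V(I')-(1-\theta)\pi_vV(I'\cup\{v\})\ \ge\ \theta(1-\pi_v)\nabla_vV(I'),
\]
since $\pi_v\le\theta$ and $V\ge0$. The right side is the conditional mean of $\theta\nabla_vV(I)$. Adding the two parts, and then using \eqref{eq:post} and $c_v\ge f_v$, we obtain
\[
\E[(bW_J-W_I)V(I)]\ge(1+W_J)\sum_{v\in J}c_v\E[\theta\nabla_vV(I)]\ge\sum_{v\in J}f_v\E[(b+W_I)\nabla_vV(I)].
\]
Together with Step 2, this proves \eqref{eq:goal}.
\end{proof}

\begin{lem}
If $g\ge b^2$, then for every baseline $\Phi^{g,1}(u/b)\le\Phi^{1,b}(u)$ for $0\le u\le bT$.
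\label{lem:compare}
\end{lem}

\begin{proof}
The left side is the probability of survival to time $u$ under the generators $b^{-1}\LL^{g,1}_{S(r/b)}$. Since $S(r)\subseteq S(r/b)$, it is at most the survival probability under $b^{-1}\LL^{g,1}_{S(r)}$.

\medskip\noindent\textbf{Case 1:} Suppose $g\ge b$. Every joining and killing rate of $b^{-1}\LL^{g,1}_{S(r)}$ is at least the corresponding rate of $\LL^{1,b}_{S(r)}$, and the claim follows by monotonicity.

\medskip\noindent\textbf{Case 2:} Suppose $b^2\le g<b$. Each $(c_v,f_v)$ is $(b,g)$ or $(1,1)$, so Lemma \ref{lem:kernel} applies. Lowering the killing rate increases survival, so it suffices to consider the chain $J_r$ with generators $b^{-1}\LL^{b^2,1}_{S(r)}$, the weights $f_v$ being unchanged.

For $J\subseteq S(r)$, let $V_r(J)$ be the probability that the chain with generators $\LL^{1,b}_{S(\cdot)}$, started from $J$ at time $r$, survives to time $u$. This function is nonnegative and nonincreasing in $J$. It is continuous in $r$, and $\partial_rV_r=-\LL^{1,b}_{S(r)}V_r$ except at the finitely many times when $S(r)$ changes. The value $KV_r(J)$ involves only subsets of $J$, so it too is continuous in $r$. By Lemma \ref{lem:kernel},
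\[
\big(\partial_r+b^{-1}\LL^{b^2,1}_{S(r)}\big)KV_r\le0 .
\]
Thus $KV_r(J_r)$, set to zero after killing, is a supermartingale. Since $KV_u\equiv1$, the probability that $J_r$ survives to time $u$ is at most $KV_0(\emptyset)=V_0(\emptyset)=\Phi^{1,b}(u)$.
\end{proof}

\subsection*{Direction-unbiasedness in general clusters}

\subsubsection*{Result \ref{res:main}: Direction-unbiasedness}

\begin{proof}
For $\beta<0$ the hypothesis is $g\ge b^2$. By \eqref{eq:convex} and Lemma \ref{lem:compare}, for $0\le z\le b\Lambda(T)$,
\[
\Phi^{g,1}(u(z/b))\le\Phi^{g,1}(u(z)/b)\le\Phi^{1,b}(u(z)).
\]
Substituting $z=by$, we find
\[
\int_0^{\Lambda(T)}be^{by}\Phi^{g,1}(u(y))\dx{y}\le\int_0^{b\Lambda(T)}e^z\Phi^{1,b}(u(z))\dx{z}<\int_0^{\Lambda(T)}e^z\Phi^{1,b}(u(z))\dx{z}.
\]
So \eqref{eq:PA} is smaller than \eqref{eq:PB} for every baseline, and $RR(T)<1$.

Now suppose also that $g\le1$. Let $A_j$ be the cumulative force of infection up to time $T$ in the cluster with subject $j$ removed. Then $\E[Y_1(T)]=\E[1-e^{-bA_1}]$ and $\E[Y_2(T)]=\E[1-e^{-A_2}]$. The cluster without $1$ is obtained from the cluster without $2$ by replacing a treated member with an untreated one. This lowers no rate in the graphical construction, so $A_1$ is stochastically at least $A_2$. Since $1-e^{-ba}>b(1-e^{-a})$ for $a>0$, we conclude that $RR(T)>b$.
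\end{proof}

\subsubsection*{Result \ref{res:pool}: Heterogeneous clusters}

\begin{proof}
Result \ref{res:main} gives $p_{1\ell}<p_{0\ell}$ in every cluster with $m_\ell k_\ell>0$, so $RR_{MH}<1$. The crude ratio averages the $p_{1\ell}$ with weights $m_\ell/\sum m_\ell$ and the $p_{0\ell}$ with weights $k_\ell/\sum k_\ell$. These weights agree when $m_\ell/n_\ell$ is constant.
\end{proof}

\subsection*{Direction bias under long follow-up}

\subsubsection*{Result \ref{res:long}: Long follow-up}

\begin{proof}
The states $(i,j)\neq(m,k)$ lie in the convex hull of $(0,0)$, $(m,0)$, $(m,k-1)$, $(m-1,k)$ and $(0,k)$. On this polygon, $r_{ij}$ is a product of two positive affine functions. Their gradients are linearly independent because $g\ne b$. So $\log r_{ij}$ is strictly concave, and its minimum is attained only at vertices. Moreover,
\[
r_{0k}-r_{m-1,k}=b(m-1)\big(\alpha+\omega(k-g)\big),
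\]
which is positive unless these two vertices coincide. The smallest rate is therefore $\rho=\min\{\rho_0,\rho_1,\rho_2\}$, and it is attained only among $(0,0)$, $(m-1,k)$, $(m,0)$ and $(m,k-1)$.

Let $P_{ij}(T)$ be the probability of state $(i,j)$ at time $T$. It is a sum over the increasing lattice paths from $(0,0)$ to $(i,j)$. Each term is a positive multiple of the convolution of the functions $e^{-rt}$, with $r$ running over the rates of the states on the path. If the least of these rates is $r_*$ and it occurs $d$ times, the term is asymptotic to a positive multiple of $T^{d-1}e^{-r_*T}$. Also,
\[
\Pr(t_1>T)=\sum_{i<m}\Big(1-\frac im\Big)P_{ij}(T),\qquad\Pr(t_2>T)=\sum_{j<k}\Big(1-\frac jk\Big)P_{ij}(T).
\]

\noindent\textbf{Case (i).} Here $\rho=\rho_2$. A path ending with $i<m$ visits no state of rate $\rho$, except possibly $(0,0)$. Some path ending with $j<k$ visits both $(0,0)$ and another state of rate $\rho$. If $\rho_0>\rho$, then $\Pr(t_1>T)=o(e^{-\rho T})$, while $\Pr(t_2>T)$ is at least of order $e^{-\rho T}$. If $\rho_0=\rho$, then $\Pr(t_1>T)=O(e^{-\rho T})$, while $\Pr(t_2>T)$ is at least of order $Te^{-\rho T}$. In both cases $RD(T)>0$ for large $T$.

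\medskip\noindent\textbf{Case (ii).} The same argument applies with the two subjects exchanged, using the state $(m-1,k)$.

\medskip\noindent\textbf{Case (iii).} Now $(0,0)$ is the unique state of rate $\rho$, so \eqref{eq:q} is well defined. The forward equations and induction on $i+j$ give $e^{\rho_0T}P_{ij}(T)\to q_{ij}$. Hence $e^{\rho_0T}RD(T)\to\Delta$.
\end{proof}

\subsubsection*{Result \ref{res:sharp}: Sharpness}

\begin{proof}[Proof of (i)]
The hypotheses say that $g<b^2/(k+b(m-1))$ and $b\alpha=kg\omega$. The second gives $r_{m0}=\rho_0$, so $\rho_2\le\rho_0$. The first then gives $\alpha(k+b(m-1))<b\omega k$, and therefore
\[
\rho_0=b\alpha+\alpha(k+b(m-1))<b(\alpha+\omega k)\le\rho_1 .
\]
Result \ref{res:long}(i) applies.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $e^\varepsilon=(1+\delta)^2$. By Result \ref{res:main} we may assume $(1+\delta)^2b^2/k\le g<b^2$. We take $b<1/2$ small in terms of $n$ and $\delta$. Constants in $O(\cdot)$ depend only on $n$.

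If $\alpha\ge2bn$, the hazard of subject $1$ never exceeds $b(\alpha+n)<\alpha$, while that of subject $2$ is at least $\alpha$. Then $RD(T)<0$. So assume $\alpha<2bn$.

Let $\zeta$ be the time of the first infection of an untreated subject, and let $a(t)=\Pr(t_1\le t<\zeta)$. Since $\zeta\le t_2$,
\begin{equation}
-RD(T)=\Pr(\zeta\le T<t_1)-a(T)-\Pr(\zeta\le T<t_2).
\label{eq:split}
\end{equation}
In this proof, form the baseline, and with it $F$, $\Lambda$ and $u(\cdot)$, from the $m-1$ other treated subjects only. The density of $\zeta$ on the event $\{\zeta<t_1\}$ is
\[
h(s)=k\,\E\big[F(s)e^{-(k+b)\Lambda(s)}\big].
\]
The process $F$ is at most $\alpha+gm=O(b)$, and it jumps by $g$ at a rate of at most $bmF$. Hence $|h'|\le Cbh$ for a constant $C=C(n)$. Put $\lambda=b(\alpha+k+gm)$ and $\mu=k(\alpha+gm)$, both $O(b)$, and set
\[
M=\int_0^Th(T-u)e^{-\lambda u}\dx{u},\qquad N=\int_0^Th(T-u)e^{-u}\dx{u}.
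\]

The hazard of subject $1$ is at most $\lambda$, so $\Pr(\zeta\le T<t_1)\ge M$.

Before $\zeta$, the untreated subjects have total hazard at most $\mu$. So the density of $\zeta$ on $\{t_1<\zeta\}$ is at most $\mu a(s)$, and $a(s)\le e^{\mu(T-s)}a(T)$ for $s\le T$. With probability $1-1/k$ the subject infected at $\zeta$ is not subject $2$, whose hazard is at least $1$ from then on. Thus
\[
\Pr(\zeta\le T<t_2)\le\Big(1-\frac1k\Big)N+\frac{\mu}{1-\mu}\,a(T).
\]
Substituting these bounds in \eqref{eq:split} gives
\begin{equation}
-RD(T)\ge M-\frac{a(T)}{1-\mu}-\Big(1-\frac1k\Big)N .
\label{eq:lower}
\end{equation}

\noindent\textbf{Case 1:} Suppose $T\le b^{-1/2}$. Since $\lambda\le1$, we have $N\le M$. Also
\[
a(T)\le\Pr(t_1\le T,\ t_1<\zeta)=\frac bk\int_0^Th(s)\dx{s}\le\frac bke^{\lambda T}M=O(b)M .
\]
So \eqref{eq:lower} is at least $(1/k-O(b))M>0$.

\medskip\noindent\textbf{Case 2:} Suppose $T>b^{-1/2}$. The bound on $h'$ gives $N\le h(T)/(1-Cb)$ and $M\ge h(T)b^{-1/2}e^{-(Cb+\lambda)/\sqrt b}$. Hence $N=O(\sqrt b)M$.

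On the event $\{t_1\le T<\zeta\}$, subject $1$ is hit, no untreated subject is hit, and subject $1$ sends no arrow to an untreated subject after its first hit. As in \eqref{eq:PA}, this gives the first of the two relations
\begin{align*}
a(T)&\le\E\Big[e^{-(k+b)\Lambda(T)}\int_0^{\Lambda(T)}be^{by}e^{-kg\,u(y)}\dx{y}\Big],\\
M&=\E\Big[e^{-(k+b)\Lambda(T)}\int_0^{\Lambda(T)}ke^{(k+b)z}e^{-\lambda u(z)}\dx{z}\Big].
\end{align*}
The second follows from the formula for $h$. Substitute $z=\eta y$ in the first, with $\eta=(1+\delta)b/k<1$. Then $b\dx{y}=k\dx{z}/(1+\delta)$ and $by\le kz$. By \eqref{eq:convex},
\[
kg\,u(y)\ge\frac{kg}{\eta}\,u(z)\ge(1+\delta)bk\,u(z)\ge\lambda u(z),
\]
where the last step holds for small $b$ because $\lambda=bk(1+O(b))$. Therefore $a(T)\le M/(1+\delta)$, and \eqref{eq:lower} is at least $\big(\delta/(1+\delta)-O(\sqrt b)\big)M>0$.
\end{proof}

\subsection*{Permanent and transient bias}

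\subsubsection*{Result \ref{res:two}: Clusters of size two}

\begin{proof}
Here $\rho_1=b(\alpha+\omega)$ and $\rho_2=\alpha+\omega g$. Conditioning on the first infection gives
\[
e^{\rho_0T}RD(T)=\alpha\int_0^Te^{\rho_0u}\big(be^{-\rho_2u}-e^{-\rho_1u}\big)\dx{u}.
\]
The inequality $g<b+(\alpha/\omega)(b-1)$ is equivalent to $\rho_2<\rho_1$. If it fails, the integrand is negative. If $g\ge b^2$, then $RD(T)<0$ by Result \ref{res:main}. This proves the first claim.

If \eqref{eq:mcc} holds, the integrand changes sign exactly once, from negative to positive. The integral therefore first decreases and then increases. It is eventually positive by \citep[Result 4]{morozova2018}, as stated in Section 2, so it has exactly one positive zero.
\end{proof}

\subsubsection*{Result \ref{res:transient}: Transient bias}

\begin{proof}
Take $k=1$, $\omega=1$ and $g=\kappa/m$. In Sellke's construction \citep{sellke1983}, each subject $v$ has an independent exponential threshold $Q_v$ with rate $c_v$, and is infected when the cumulative force of infection reaches $Q_v$. Thus
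\[
t_v=\int_0^{Q_v}\frac{\mathrm{d}x}{\alpha+\sum_wf_w\indicator{Q_w\le x}} .
\]
Fix $\alpha,\kappa>0$ and put $\varphi(x)=\alpha+\kappa(1-e^{-bx})$. As $m\to\infty$, the law of large numbers and dominated convergence give, almost surely,
\[
t_2\to\int_0^{Q_2}\frac{\mathrm{d}x}{\varphi(x)},\qquad t_1\to\int_0^{Q_1}\frac{\mathrm{d}x}{\varphi(x)+\indicator{Q_2\le x}} .
\]
Both limits have continuous distributions. For $a>0$, choose $T=\int_0^a\mathrm{d}x/\varphi(x)$. Conditioning on $Q_2$ shows that
\[
RD(T)\to\Psi(\alpha,\kappa,a):=e^{-a}(1-e^{-ba})-\int_0^ae^{-q-bA(q)}\dx{q},
\]
where $A(q)$ is defined by
\begin{equation}
\int_q^{A(q)}\frac{\mathrm{d}x}{1+\varphi(x)}=\int_q^a\frac{\mathrm{d}x}{\varphi(x)} .
\label{eq:A}
\end{equation}
These formulas define $\Psi$ at $\alpha=0$ as well. For fixed $a$, dominated convergence shows that $\Psi$ is continuous on $\alpha\ge0$, $\kappa>0$.

Set $\alpha=0$ and $\kappa=\kappa_0:=b/(1-b)$, so that $b(1+\kappa_0)=\kappa_0$. Put $q=az$ with $0<z<1$, and let $a\to0$. The right side of \eqref{eq:A} tends to $\log(1/z)/(b\kappa_0)$. For the left side we use
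\[
\int_0^A\frac{\mathrm{d}x}{1+\varphi(x)}=\frac1{\kappa_0}\log\big((1+\kappa_0)e^{bA}-\kappa_0\big).
\]
It follows that $e^{-bA(az)}\to w/(1-b+bw)$, where $w=z^{1/b}$. By dominated convergence,
\[
\lim_{a\to0}\frac{\Psi(0,\kappa_0,a)}{a}=b\Big(1-\int_0^1\frac{w^b}{1-b+bw}\dx{w}\Big)>0,
\]
since $w^b<1-b+bw$ for $0<w<1$.

Fix $a$ with $\Psi(0,\kappa_0,a)>0$. By continuity, choose $\alpha>0$ and $\kappa>\kappa_0$ with $\Psi(\alpha,\kappa,a)>0$. At the corresponding $T$ we then have $RR(T)>1$ for all large $m$. On the other hand, $\kappa>\kappa_0$ implies
\[
\rho_1<b(\alpha+\kappa+1)<\alpha+\kappa=\rho_2 .
\]
For large $m$ we also have $\rho_0=\alpha(bm+1)>\rho_1$ and $g<b^2$. Result \ref{res:long}(ii) then gives $RR<1$ at all sufficiently late observation times. Finally, $RR\to b<1$ as the observation time tends to zero.
\end{proof}

\end{document}
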